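# A Short Proof for Online Searching with Turn Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** An object is hidden at an unknown distance OPT on one of $m$ rays, and the searcher pays $d$ for each turn. Let $M=m^m/(m-1)^{m-1}$. Demaine, Fekete and Gal gave a strategy of cost at most $(1+2M)\,\mathrm{OPT}+(M-m)d$, which is $9\,\mathrm{OPT}+2d$ on the line. They argued its optimality by duality for infinite linear programs, and Angelopoulos, Arsénio and Dürr later corrected that argument. We prove the theorem without linear programming. The lower bound consists of a counting argument and one supremum. It covers all deterministic strategies, cyclic or not, and gives the competitive ratio and the additive term together. It also determines the tradeoff between the two for every $m$.

## 1 Introduction

### 1.1 Search games

A searcher stands where $m\ge2$ rays meet. A hider has placed an object on one of them, and the searcher notices it only when she gets there. Her performance is measured by the *competitive ratio*, which compares her search time with the distance OPT to the object. For the line ($m=2$), Beck and Newman [5] showed that the best ratio is 9. For the general *star search*, Gal [9] showed that it is $1+2M$, where

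$$M=\frac{m^m}{(m-1)^{m-1}};$$

see also [1, 4].

### 1.2 Turn cost and linear programs

If each turn costs $d>0$, an object very close to the origin forces an additive term into any guarantee. The main theorem of Demaine, Fekete and Gal [8] says that the ratio $1+2M$ is still attainable, and that the least additive term compatible with it is $(M-m)d$.

The difficulty lies in the lower bound. In [8], cyclic strategies are described by an infinite linear program, and its constraints are summed with suitable multipliers. This is delicate, because the optimal steps grow as fast as the multipliers decay, so the resulting double series does not converge absolutely. Angelopoulos, Arsénio and Dürr [2] showed that the duality of [8] can give wrong answers, and they proved optimality by repairing the linear-programming approach. Theirs is the closest earlier work.

### 1.3 Other Related Work

Bose and De Carufel [6] used the multipliers of [8] to derive the tradeoff between ratio and additive term on the line. Infinite linear programs are applied to several searchers with turn cost in [3].

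Our proof draws on three existing ideas. Sorting the turning points is a standard device in lower bounds for ray search; see, e.g., [10, 11, 12]. Studying the growth rate of partial sums is the folklore route to the lower bound for online bidding [7], and is close in spirit to Gal's comparison with geometric sequences [10]. Shifting all distances by $d/2$ appears in the treatment of randomized strategies in [8].

The growth-rate argument normally passes to a limit, which loses the additive term. We take a supremum over all steps instead, including a fictitious step of length zero. That step carries the additive term.

### 1.4 Our Results

- We prove the theorem of [8] for every $m\ge2$. The proof needs no dual solution, no analysis of a recurrence, and no interchange of infinite sums.
- The proof is self-contained. In particular, it assumes neither the classical bound $1+2M$ nor that the rays are visited cyclically.
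- With no further work, we obtain the least additive term for every larger competitive ratio.

Section 2 proves an inequality for sequences, and Section 3 deduces the theorem from it. Section 4 treats the tradeoff, and Section 5 concludes.

## 2 An Inequality for Sequences

Fix an integer $m\ge2$. For real $k>1$, let

$$f(k)=k\left(\frac{k}{k-1}\right)^{m-1}.$$

The derivative of $\ln f$ is $\frac{k-m}{k(k-1)}$. Thus $f$ strictly decreases on $(1,m]$ and strictly increases on $[m,\infty)$. Its minimum is $f(m)=M$, attained only at $k=m$.

**Lemma 1 (Growth of partial sums).** *Let $a$ and $C$ be real, and let $z_0,z_1,\dots$ be positive numbers with infinite sum. Put $s_0=a$ and $s_n=a+z_1+\dots+z_n$. Suppose that*

$$s_{n+m-1}\le Cz_n\qquad\text{for all }n\ge0.\tag{1}$$

*Then there is a $k>1$ with $f(k)\le C$ and $a\le kz_0$.*

**Proof.** Let

$$k=\sup_{n\ge0}\frac{s_n}{z_n}.$$

This is finite, since $s_n\le s_{n+m-1}\le Cz_n$. It exceeds 1, since $s_{n+1}-z_{n+1}=s_n>0$ for large $n$. The term $n=0$ gives $a\le kz_0$.

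For every $n\ge0$ we have $s_{n+1}\le kz_{n+1}=k(s_{n+1}-s_n)$, that is, $s_{n+1}\ge\frac{k}{k-1}s_n$. Applying this $m-1$ times,

$$\left(\frac{k}{k-1}\right)^{m-1}s_n\le s_{n+m-1}\le Cz_n.$$

Dividing by $z_n$ and taking the supremum over $n$ gives $f(k)\le C$. $\square$

## 3 Star Search with Turn Cost

### 3.1 Excursions

We use the model of [8]. The searcher starts at the origin and moves at unit speed. Reversing direction on a ray costs $d_1\ge0$, changing rays at the origin costs $d_2\ge0$, and $d=d_1+d_2>0$. The line is the case $m=2$, $d_2=0$. A deterministic strategy *guarantees* $(C,B)$ if it finds every object within time

$$(1+2C)\,\mathrm{OPT}+B.$$

Cutting the trajectory at each change of ray divides it into *excursions*. The *depth* of an excursion is the largest distance from the origin that it reaches. An excursion of depth $x$ takes time at least $2x+d$, with equality if it goes straight out and back. Hence only finitely many excursions fit into a bounded time. A strategy with a guarantee reaches every point, so each of its excursions ends, and every ray has arbitrarily deep ones.

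### 3.2 The Searcher's Strategy

**Lemma 2 (Upper bound).** *Let $k>1$, $r=k/(k-1)$ and $C=f(k)$. Visit the rays cyclically, going straight out and back to depth $x_i=d(r^i-1)/2$ in excursion $i=1,2,\dots$. This strategy guarantees $(C,(C-k)d)$.*

**Proof.** Excursion $i$ takes time $dr^i$. Suppose the object is found in excursion $j$, and let $n=\max(j-m,0)$. Then $x_n\le\mathrm{OPT}$: either $n=0$ and $x_0=0$, or excursion $n$ searched the same ray without success. At most $n+m-1$ excursions precede excursion $j$. As $r/(r-1)=k$ and $kr^{m-1}=C$, they take time at most

$$\sum_{i=1}^{n+m-1}dr^i=kd\,(r^{n+m-1}-1)=Cdr^n-kd=2Cx_n+(C-k)d.$$

The final walk to the object adds OPT. $\square$

### 3.3 The Hider's Constraints

Now consider an arbitrary strategy. Call an excursion a *record* if it is deeper than all earlier excursions on the same ray. The depths of the records, once sorted, satisfy the constraints that [8] derives for cyclic strategies.

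**Lemma 3 (Sorted records).** *If a strategy guarantees $(C,B)$, then its records can be listed with depths $x_1\le x_2\le\cdots$. With $x_0=0$, we have*

$$\sum_{i=1}^{n+m-1}(2x_i+d)\le 2Cx_n+B\qquad\text{for all }n\ge0.\tag{2}$$

**Proof.** Fix $t\ge0$. On each ray, mark the first excursion deeper than $t$. These $m$ excursions are records. Let the last of them start at time $W$. An object on its ray at distance $t+\varepsilon$ is not found before time $W+t+\varepsilon$. Applying the guarantee and letting $\varepsilon\to0$ gives

$$W\le 2Ct+B.$$

By time $W$, the searcher has completed the other $m-1$ marked excursions. She has also completed every record of depth at most $t$, because such a record precedes the marked excursion on its own ray. In particular, only finitely many of the infinitely many records have depth at most $t$. As $t$ was arbitrary, the sorted list exists.

Now take $t=x_n$. At least $n$ records have depth at most $t$, so at least $n+m-1$ distinct records are completed by time $W$. Their total time is at least the left side of (2), which sums over the $n+m-1$ shallowest records. $\square$

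### 3.4 Optimality

**Theorem 4 (Demaine, Fekete and Gal [8]; see also [2]).** *On $m\ge2$ rays with turn cost $d>0$, the cyclic strategy*

$$x_i=\frac d2\left(\left(\frac m{m-1}\right)^i-1\right),\qquad i=1,2,\dots,$$

*finds the object within time*

$$\left(1+2\frac{m^m}{(m-1)^{m-1}}\right)\mathrm{OPT}+m\left(\left(\frac m{m-1}\right)^{m-1}-1\right)d\;=\;(1+2M)\,\mathrm{OPT}+(M-m)d.$$

*No deterministic strategy has a smaller coefficient of* OPT, *whatever its additive term. No deterministic strategy with this coefficient has a smaller additive term.*

**Proof.** The upper bound is Lemma 2 with $k=m$.

For the lower bound, suppose a strategy guarantees $(C,B)$, and take $x_0,x_1,\dots$ from Lemma 3. Put

$$z_n=2x_n+d,\qquad a=Cd-B.$$

Adding $a$ to both sides of (2) gives exactly (1). Since $z_n\ge z_0=d$, Lemma 1 applies and yields a $k>1$ with

$$C\ge f(k)\qquad\text{and}\qquad B\ge(C-k)d.\tag{3}$$

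Hence $C\ge M$. If $C=M$, then $k=m$, and so $B\ge(M-m)d$. $\square$

For $m=2$ we have $M=4$, and we obtain the theorem of [8] for the line. The strategy $x_i=d(2^i-1)/2$ guarantees $9\,\mathrm{OPT}+2d$, the ratio 9 is optimal, and $2d$ is the least additive term for that ratio.

The star-search theorem in the arXiv version of [8] is printed with exponent $i+1$, which corresponds to numbering the steps from 0. Its proof uses the exponent $i$, as we do.

## 4 Trading the Ratio against the Additive Term

We derived (3) for arbitrary $C$, so it also covers ratios above the optimum. Since $f$ increases continuously and without bound on $[m,\infty)$, each $C\ge M$ equals $f(k_C)$ for a unique $k_C\ge m$.

**Theorem 5.** *For $C\ge M$, the least $B$ such that some strategy guarantees $(C,B)$ is $(C-k_C)d$.*

**Proof.** Lemma 2 with $k=k_C$ attains this value. Conversely, the first inequality in (3) forces $k\le k_C$, and the second then gives $B\ge(C-k_C)d$. $\square$

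On the line, $f(k)=k^2/(k-1)$. For the competitive ratio $c=1+2C\ge9$, the least additive term is therefore

$$\frac{c-1-\sqrt{(c-1)(c-9)}}{4}\,d.$$

This is the curve computed numerically in [8] and given in closed form in [6].

## 5 Conclusions

One number attached to a strategy, $k=\sup_n s_n/z_n$, controls both coefficients of its guarantee. The competitive ratio is at least $1+2f(k)$, and the fictitious step $x_0=0$ forces an additive term of at least $(C-k)d$. The optimal ratio leaves only $k=m$, which explains the form of the constant $M-m$. The argument concerns deterministic strategies, and it does not address the best additive term for randomized ones, a question raised in [8].
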